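\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Adm}{Adm}
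\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\nod}{nod}

\begin{document}

\title[The Cone Conjecture for arbitrary groups]{The Cone Conjecture for arbitrary groups:\\ surfaces with pseudoeffective anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Q$-factorial surfaces with nonzero pseudoeffective anticanonical class on which some group of linear transformations acts on the effective nef cone with a polyhedral fundamental domain. Whenever one group does, so does the group of Cremona isometries.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

Lazi\'c, Stenger and Xie proved in \cite{LSX26a,LSX26b} that on a very general klt Calabi--Yau generalised pair of dimension two, the group $\Cr(X)$ of Cremona isometries acts on $\Nef^e(X)$ with a rational polyhedral fundamental domain. They then showed that on a non-generic Sakai surface, no group which preserves both the intersection form and the effective cone has such a domain \cite[Theorem D]{LSX26c}.

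Two questions remain. Can a group which does not preserve the intersection form do better? And on exactly which surfaces does the Cone Conjecture hold for some group? Our main result answers both. It requires neither genericity nor a log canonical Calabi--Yau structure.

A \emph{negative curve} is an irreducible curve $C$ with $C^2<0$. Let $L\subseteq N^1(X)_\R$ be the subspace spanned by the negative curves $C$ with $K_X\cdot C=0$, and set
$$
L^-\coloneqq\begin{cases}L&\text{if $L$ is negative semidefinite,}\\ L^\perp&\text{otherwise.}\end{cases}
$$

\begin{thmA}\label{thm:A}
Let $X$ be a $\Q$-factorial projective surface such that ${-}K_X$ is pseudoeffective and not numerically trivial. Then the following are equivalent:
\begin{enumerate}[\normalfont (a)]
\item there are a subgroup $G\subseteq\GL\big(N^1(X)_\R\big)$ and a polyhedral cone $\Pi$ with $G\cdot\Pi=\Nef^e(X)$,
\item $\Cr(X)$ acts on $\Nef^e(X)$ with a rational polyhedral fundamental domain,
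\item for each $x\in L^-$, the numbers $x\cdot C$ are bounded as $C$ ranges over the negative curves on $X$.
\end{enumerate}
\end{thmA}

In (a), the group need not be discrete or preserve a lattice or a form, the cone $\Pi$ need not be rational, and its translates may overlap. If $X$ is smooth, then $L$ is the span of the $(-2)$-curves, and it is enough to test (c) on the $(-1)$-curves.

The criterion can be made explicit in terms of the positive part $P$ of the Zariski decomposition of ${-}K_X$. The next theorem treats the case $P\not\equiv0$, and it decides the question for \emph{all} klt Calabi--Yau generalised pairs of dimension two.

\begin{thmA}\label{thm:B}
Let $X$ be a $\Q$-factorial projective surface with ${-}K_X$ pseudoeffective, and let $\pi\colon Y\to X$ be its minimal resolution. Assume that $P\not\equiv0$, or that $X$ underlies a klt Calabi--Yau generalised pair. Then exactly one of the following holds:
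\begin{enumerate}[\normalfont (i)]
\item $\Cr(X)$ acts on $\Nef^e(X)$ with a rational polyhedral fundamental domain,
\item there is a birational morphism $Y\to X_0$ to a Sakai surface, and $X_0$ has an internal $(-2)$-curve whose strict transform is not contracted by $\pi$.
\end{enumerate}
In case \textup{(ii)}, we have $G\cdot\Pi\neq\Nef^e(X)$ for every subgroup $G\subseteq\GL\big(N^1(X)_\R\big)$ and every polyhedral cone $\Pi$.
\end{thmA}

For $X=Y=X_0$ this is \cite[Theorem D]{LSX26c} with all the assumptions on $G$ removed.

When $P\equiv0$, further counterexamples appear. Let $X$ be a smooth rational surface with ${-}K_X\equiv N$, where $N$ is an effective $\Q$-divisor with negative definite support. A $(-2)$-curve is \emph{internal} if it is disjoint from $N$, and $W^{\nod}$ is the group generated by the reflections in such curves. Let $\mathcal M_X$ be the set of classes of effective divisors $E$ with $E^2=K_X\cdot E=-1$. Let $\Adm(X)$ be the group of isometries of $N^1(X)$ which fix each component of $N$ and preserve $\mathcal M_X$ and the positive cone. It is a discrete group of isometries of a hyperbolic space, so it has a limit set, see \S\ref{subsec:groups}.

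\begin{thmA}\label{thm:C}
Let $X$ be a smooth rational surface with ${-}K_X$ pseudoeffective and $P\equiv0$. Then the following are equivalent:
\begin{enumerate}[\normalfont (a)]
\item $X$ satisfies the conditions of Theorem \ref{thm:A},
\item $W^{\nod}$ is normalised by a subgroup of finite index of $\Adm(X)$,
\item every internal $(-2)$-curve has a finite orbit under $\Adm(X)$, or the span of these curves contains the limit set of $\Adm(X)$.
\end{enumerate}
\end{thmA}

\begin{corA}\label{cor:D}
Let $X$ be the blowup of $\pr^2$ at $n\geq10$ smooth points of an irreducible cubic. Then $X$ satisfies the conditions of Theorem \ref{thm:A} if and only if either $X$ has no $(-2)$-curves, or its $(-2)$-curves span $K_X^\perp$.
\end{corA}

The proofs rest on the slice of $\Nef(X)$ by the hyperplane ${-}K_X\cdot x=1$. This slice is locally polyhedral, and its vertices have finitely many numerical types. The main step is Proposition \ref{prop:rigidity}: if the vertices are finite in number up to linear symmetries of the nef cone, then they are finite in number up to Cremona isometries. To produce Cremona isometries when $L$ is indefinite, we apply Riemann--Roch on a cyclic cover in Lemma \ref{lem:cover}.

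\medskip

\noindent{\sc Comparison with the literature}

\medskip

Totaro \cite{Tot10} proved the Cone Conjecture for klt Calabi--Yau pairs of dimension two. We use his theorem only for the case $P\equiv0$ of Theorem \ref{thm:B}, and we do not treat non-klt surfaces with $K_X\equiv0$. Beyond klt Calabi--Yau pairs, fundamental domains were constructed for the very general blowup of $\pr^2$ at nine points by D'Urso \cite{DU24}, for generic Sakai surfaces and the generalised pairs derived from them in \cite{LSX26a,LSX26b}, and for Looijenga pairs which are either very general or have split mixed Hodge structure by Li \cite{Li25}. Theorem \ref{thm:A} applies to every Looijenga pair. When the boundary is negative definite, $\Adm(X)$ is the admissible group of \cite{GHK15,Fri15}. In \cite{LSX26c} the failure of the conjecture is attributed to the fact that the nodal Weyl group is not normal; for $P\equiv0$, Theorem \ref{thm:C} shows that up to finite index this is the only obstruction.

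Several of our steps have predecessors. Proposition \ref{prop:types} is an analogue of Friedman's finiteness theorem for exceptional curves \cite[Theorem 9.8]{Fri15}. The covering in Proposition \ref{prop:domain} plays the role of the Engel--Friedman decomposition in \cite{Li25}. Lemma \ref{lem:cover} combines the Riemann--Roch argument for roots with trivial period from \cite{GHK15} with the classical use of the K3 cover of a nodal Enriques surface. The passage to a limit of linear copies of a cone in Proposition \ref{prop:rigidity} is in the spirit of Benz\'ecri \cite{Ben60}.

\section{Preliminaries}

All surfaces are normal, projective and defined over $\C$, and curves are irreducible. We use the same symbol for a divisor and its numerical class, and $N^1(X)$ is the lattice of classes of Cartier divisors. We write $\Nef^e(X)=\Nef(X)\cap\Eff(X)$, and $\Nef^+(X)$ for the cone spanned by the rational nef classes. The \emph{positive cone} is the component of $\{x^2>0\}$ which contains the ample classes. On a smooth rational surface $Y$ we identify $\Pic(Y)$ with $N^1(Y)$.

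\begin{notation}\label{not:main}
Unless stated otherwise, $X$ is as in Theorem \ref{thm:A} and $\pi\colon Y\to X$ is its minimal resolution. Via $\pi^*$ we identify $V\coloneqq N^1(X)_\R$ with the orthogonal complement of the exceptional curves in $N^1(Y)_\R$. Then $\pi_*$ is the orthogonal projection to $V$, and $\Nef(X)=\Nef(Y)\cap V$. The strict transform of a curve $C\subseteq X$ is denoted by $\widetilde C$.

We have $\pi^*K_X=K_Y+\Theta$ with $\Theta\geq0$ exceptional. If ${-}K_X=P+N_X$ is the Zariski decomposition, then
$$ {-}K_Y=P+N,\qquad N\coloneqq\pi^*N_X+\Theta, $$
is the Zariski decomposition on $Y$. In particular, $Y$ is birationally ruled. We let $L_0\subseteq L$ be the span of the $K_X$-trivial negative curves which are disjoint from $N_X$.
\end{notation}

\subsection{Negative curves}

\begin{lem}\label{lem:curves}
With Notation \ref{not:main}, the following holds.
\begin{enumerate}[\normalfont (a)]
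\item A negative curve on $Y$ is a component of $N$, a $(-1)$-curve, or a $(-2)$-curve $\gamma$ disjoint from $N$. In the last case $K_X\cdot\pi_*\gamma=0$.
\item We have $L\subseteq P^\perp$, and $L_0$ consists of the classes in $L$ orthogonal to all components of $N_X$.
\item A negative semidefinite subspace of $V$ contains at most $2\rho(X)$ negative curves.
\item If $Y$ is rational and $E\in N^1(Y)$ satisfies $E^2=K_Y\cdot E=-1$, then $E$ or $K_Y-E$ is effective. In particular, one of $\pm E$ is pseudoeffective.
\end{enumerate}
\end{lem}

\begin{proof}
If a curve $\gamma\subseteq Y$ is not a component of $N$, then both terms of ${-}K_Y\cdot\gamma=P\cdot\gamma+N\cdot\gamma$ are non-negative, and (a) follows by adjunction. For the same reason, a $K_X$-trivial curve on $X$ is orthogonal to $P$, and is either a component of $N_X$ or disjoint from it. This gives (b), since the support of $N_X$ is negative definite. For (c), divide by the radical, and recall that in a Euclidean space of dimension $d$ at most $2d$ nonzero vectors can have pairwise non-positive products. Part (d) follows from $\chi(Y,E)=1$ and Serre duality.
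\end{proof}

\subsection{Cremona isometries and Sakai surfaces}\label{subsec:sakai}

The terminology here follows \cite{LSX26a}. The group $\Cr(X)$ of \emph{Cremona isometries} consists of the linear automorphisms of $N^1(X)_\R$ which preserve the lattice $N^1(X)$, the intersection form, the class $K_X$ and the cone $\Eff(X)$. A \emph{klt Calabi--Yau generalised pair} $(X,B+M)$ is given by a $\Q$-factorial klt pair $(X,B)$ and a nef $\R$-divisor $M$ with $K_X+B+M\equiv0$.

A smooth rational surface $X_0$ is a \emph{Sakai surface} if $\kappa(X_0,{-}K_{X_0})=0$ and there is a divisor $D\in|{-}K_{X_0}|$ which has degree zero on each of its components. A $(-2)$-curve on $X_0$ is \emph{internal} if it is disjoint from $D$, and $X_0$ is \emph{non-generic} if such a curve exists.

We need two simple facts. First, $D$ is the only effective $\R$-divisor in its numerical class. Indeed, those supported on a given finite set of curves form a rational polytope, all of whose rational points equal $D$ because $\kappa(X_0,D)=0$. Second, the curves disjoint from $D$ have a negative definite intersection matrix; in particular, they are internal $(-2)$-curves. Indeed, let $Z_1,Z_2$ be effective divisors disjoint from $D$, without common components, such that $(Z_1-Z_2)^2\geq0$. As $D^\perp$ is negative semidefinite, we get $Z_1^2=Z_2^2=0$. Thus each $Z_i$ is numerically proportional to $D$, and so is zero by the first fact.

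\subsection{Group actions and fundamental domains}\label{subsec:groups}

A cone is \emph{polyhedral} if it has finitely many generators, and \emph{rational polyhedral} if these can be taken rational. We write $G\cdot\Pi=\bigcup_{g\in G}g(\Pi)$. A cone $\Pi$ is a \emph{fundamental domain} for $G$ on $\mathcal C$ if $G\cdot\Pi=\mathcal C$ and the cones $g(\Pi)$, $g\in G$, have pairwise disjoint interiors. For a closed convex cone $\mathcal C$, let $\mathcal C^+$ be the cone spanned by its rational points. The following is \cite[Proposition-Definition 4.1 and Application 4.14]{Loo14}.

\begin{thm}\label{thm:looijenga}
Let $\Lambda$ be a lattice, let $\mathcal C\subseteq\Lambda_\R$ be a closed convex cone with nonempty interior and without lines, and let $G\subseteq\GL(\Lambda)$ preserve $\mathcal C$. Assume that there is a polyhedral cone $\Pi\subseteq\mathcal C^+$ such that $G\cdot\Pi$ contains the interior of $\mathcal C$. Then $G\cdot\Pi=\mathcal C^+$, and $G$ has rational polyhedral fundamental domains on $\mathcal C^+$ and on $(\mathcal C^\vee)^+$, where $\mathcal C^\vee$ is the dual cone.
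\end{thm}

Now let $G$ be a group of isometries of $N^1(X)$ preserving the positive cone. By the Hodge index theorem, a class of positive square has finite stabiliser in $G$. The \emph{limit set} of $G$ is the union of the limits of the rays $\R_+g_n(x)$, where $x$ is in the positive cone and the $g_n\in G$ are distinct. It does not depend on $x$, consists of isotropic classes, is unchanged on passing to a subgroup of finite index, and is nonempty if $G$ is infinite. It is orthogonal to every class fixed by $G$.

\section{The anticanonical slice}

\subsection{Local structure of the nef cone}

\begin{lem}\label{lem:localY}
Assume that $\rho(Y)\geq3$, and let $x\in\Nef(Y)$ satisfy $K_Y\cdot x<0$. Then only finitely many negative curves $\gamma\subseteq Y$ are orthogonal to $x$, and near $x$ the cone $\Nef(Y)$ is defined by the corresponding inequalities $\gamma\cdot y\geq0$.
\end{lem}

\begin{proof}
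Fix an ample class $H$. Let $\mathcal Z$ be the set of classes $z$ with $H\cdot z=1$ which span extremal rays of $\overline{\Eff}(Y)$, and set
$$\mathcal Z_0\coloneqq\{z\mid H\cdot z=1,\ z^2=K_Y\cdot z=0\}.$$
The set $\mathcal Z_0$ is compact, and $x$ is positive on it by the Hodge index theorem.

By the Zariski decomposition, each $z\in\mathcal Z$ is a multiple of a negative curve, or is nef with $z^2=0$. In the second case $K_Y\cdot z\leq0$. Since the $K_Y$-negative extremal rays are spanned by $(-1)$-curves, we then have $z\in\mathcal Z_0$. By Lemma \ref{lem:curves}(a), the numbers $\gamma^2$ and $K_Y\cdot\gamma$ are bounded on negative curves $\gamma$, so the classes $\gamma/(H\cdot\gamma)$ accumulate only on $\mathcal Z_0$. Hence there is $\varepsilon>0$ such that $x\cdot z\geq\varepsilon$ for all $z\in\mathcal Z$, apart from finitely many multiples of negative curves. As $\mathcal Z$ is bounded, the lemma follows.
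\end{proof}

\begin{lem}\label{lem:easy}
We have $\Nef^e(X)=\Nef^+(X)$. If $Y$ is not rational or if $\rho(X)\leq2$, then $\Nef(X)$ is rational polyhedral, and all three conditions of Theorem \ref{thm:A} hold.
\end{lem}

\begin{proof}
The effective nef $\R$-divisors supported on a given finite set of curves form a rational polyhedral cone. Thus $\Nef^e(X)\subseteq\Nef^+(X)$.

Assume first that $\rho(Y)\leq2$ or that $Y$ is not rational. We claim that $\overline{\Eff}(Y)$ is spanned by finitely many curves. This is clear for $\pr^2$ and for a $\pr^1$-bundle with a negative curve. On a $\pr^1$-bundle without negative curves ${-}K_Y$ is nef, so the base has genus at most one. By the classification of such bundles \cite[\S V.2]{Har77}, either there is a section of square zero, or $Y$ is the symmetric square of an elliptic curve, in which case the diagonal has square zero. This curve and a fibre span $\overline{\Eff}(Y)$.

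If $Y$ is not rational and $\rho(Y)\geq3$, then all rational curves lie in fibres of the ruling, so $Y$ has finitely many negative curves by Lemma \ref{lem:curves}(a). By Lemma \ref{lem:localY}, a segment starting at an ample class and contained in $\{K_Y<0\}$ can leave $\Nef(Y)$ only by becoming negative on one of them. Hence $\overline{\Eff}(Y)$ is spanned by these curves and ${-}K_Y$. Its tangent cone at a nonzero nef isotropic class contains a half-space, so in dimension at least three such a class is not extremal in this polyhedral cone. The claim follows. Pushing forward, we see that $\Eff(X)$ is rational polyhedral. Therefore so is $\Nef(X)=\Nef^e(X)$.

Now assume that $Y$ is rational and $\rho(Y)\geq3$. A nef divisor $M$ on $Y$ has $\chi(Y,M)\geq1$ and $h^2(Y,M)=0$, so $\Nef^+(X)\subseteq\Nef^e(X)$. If $\rho(X)=2$, then by Lemma \ref{lem:localY} each boundary ray of $\Nef(X)$ is orthogonal to $K_X$ or to a curve on $X$, hence is rational. The case $\rho(X)=1$ is trivial.

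Finally, if $\Nef^e(X)$ is rational polyhedral, then condition (a) of Theorem \ref{thm:A} is obvious, (b) follows from Theorem \ref{thm:looijenga}, and (c) holds since there are finitely many negative curves.
\end{proof}

\emph{From here until the end of Section \ref{sec:proofA}, we assume that $Y$ is rational and $\rho(X)\geq3$.}

\begin{dfn}
The \emph{anticanonical slice} is the closed convex set
$$Q\coloneqq\Nef(X)\cap\mathcal H,\qquad\text{where }\mathcal H\coloneqq\{x\in V\mid {-}K_X\cdot x=1\}.$$
For $x\in Q$, let $S(x)\subseteq V$ be the set of classes of negative curves on $X$ orthogonal to $x$. A point $v\in Q$ is a \emph{vertex} if $S(v)$ spans $v^\perp$. The pair $(v,S(v))$ is then a \emph{corner}.
\end{dfn}

The cone over $Q$ contains the ample cone, so its closure is $\Nef(X)$. Vertices are rational, and $|S(x)|\leq2\rho(X)$ by Lemma \ref{lem:curves}(c).

\begin{lem}\label{lem:slice}
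The following holds.
\begin{enumerate}[\normalfont (a)]
\item Near $x\in Q$, the cone $\Nef(X)$ is defined by the inequalities $C\cdot y\geq0$ for $C\in S(x)$. Thus $Q$ is locally polyhedral, and its extreme points are its vertices.
\item Every big class attains its minimum on $Q$ at a vertex.
\item The graph formed by the vertices and the bounded edges of $Q$ is connected.
\item The set $Q$ is the intersection of its tangent cones at the vertices.
\item With at most one exception, every negative curve on $X$ belongs to $S(v)$ for some vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:localY}, near $x$ the cone $\Nef(X)$ is defined by finitely many curves on $X$ orthogonal to $x$. We may keep only those which define facets. A facet has dimension $\rho(X)-1\geq2$, so it contains a nef class of positive square, and the corresponding curve is negative. This proves (a).

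A big class $b$ is positive on $\Nef(X)\setminus\{0\}$, so the sets $\{x\in Q\mid b\cdot x\leq c\}$ are compact. Hence on every nonempty closed face of $Q$, the class $b$ attains its minimum at an extreme point. This gives (b), and shows that every nonempty closed face contains a vertex.

For (c), take an ample class $H$ with distinct values at the countably many vertices. At a vertex which does not minimise $H$ on $Q$, there is an edge along which $H$ decreases. This edge is bounded, so it ends at another vertex. By compactness and (a), only finitely many vertices lie below a given level. Thus we reach the minimising vertex in finitely many steps.

For (d), let $y\in\mathcal H\setminus Q$. The segment from an ample class in $Q$ to $y$ leaves $Q$ at some point $x$, and $C\cdot y<0$ for some $C\in S(x)$ by (a). The face $Q\cap C^\perp$ contains a vertex, and $y$ is not in the tangent cone at that vertex.

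Finally, let $C$ be a negative curve. The nef classes $H-\frac{H\cdot C}{C^2}C$, with $H$ ample, fill an open subset of $C^\perp$. Hence the face $Q\cap C^\perp$ is nonempty unless $C$ is proportional to $K_X$. This proves (e).
\end{proof}

\subsection{Numerical types of corners}

Let $\Gamma$ be the group of isometries of $N^1(Y)$ which preserve the positive cone and the sublattice $N^1(X)$, and which fix $K_Y$, each component of $N$ and each $\pi$-exceptional curve. It acts faithfully on $V$, commutes with $\pi_*$, and fixes $K_X$. Set
$$\Gamma_X\coloneqq\big\{g\in\Gamma\mid g\big(\Nef(X)\big)=\Nef(X)\big\}.$$
The group $\Gamma_X$ permutes the rays spanned by negative curves, since these are the extremal rays of $\overline{\Eff}(X)$ of negative square. Together with $\Nef^+(X)$ they span $\Eff(X)$, by Lemma \ref{lem:easy}. Therefore
\begin{equation}\label{eq:inCr}
\Gamma_X\subseteq\Cr(X).
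\end{equation}

We call a class $x\in N^1(Y)_\R$ \emph{bounded} if the numbers $x\cdot\widetilde C$ are bounded as $C$ ranges over the negative curves on $X$. Condition (c) of Theorem \ref{thm:A} says that all classes in $L^-$ are bounded.

If $\widetilde C$ is not a component of $N$, then $P\cdot\widetilde C+N\cdot\widetilde C\in\{0,1\}$. Hence $K_Y$, $P$ and all components of $N$ are bounded. Each $\pi$-exceptional curve $Z$ is bounded as well: the classes $\widetilde C$ and $Z$ span a negative definite plane, so $(\widetilde C\cdot Z)^2<\widetilde C^2Z^2$, and the numbers $\widetilde C^2$ are bounded. Let $\Gamma_b\subseteq\Gamma$ be the subgroup which fixes every bounded class in $N^1(Y)$.

For a subgroup $\Gamma'\subseteq\Gamma$, two corners are \emph{$\Gamma'$-equivalent} if an element of $\Gamma'$ carries one to the other. If there are finitely many corners up to $\Gamma'$-equivalence, then the same is true for every subgroup of finite index of $\Gamma'$. By Lemma \ref{lem:slice}(a), an element of $\Gamma$ which carries a corner to a corner sends some ample class to an ample class.

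\begin{prop}\label{prop:types}
There are finitely many corners up to $\Gamma_b$-equivalence.
\end{prop}

\begin{proof}
Fix a basis $b_1,\dots,b_r$ of the group of bounded classes in $N^1(Y)$. To a vertex $v$ with $S(v)=\{C_1,\dots,C_k\}$ we attach the tuple
$$(b_1,\dots,b_r,\widetilde C_1,\dots,\widetilde C_k).$$
Its span contains the $\pi$-exceptional curves, the hyperplane $v^\perp\subseteq V$, and the class $K_Y$, which is not orthogonal to $v$. Thus the tuple spans $N^1(Y)_\R$.

We have $k\leq2\rho(X)$, and the integers $b_i\cdot\widetilde C_j$ and $\widetilde C_j^2$ are bounded independently of $v$. So are the integers $\widetilde C_i\cdot\widetilde C_j$, because the orthogonal complement of $v$ is negative semidefinite. Hence only finitely many Gram matrices occur.

The Gram matrix determines the lattice $\Lambda_v$ generated by the tuple, together with its generators and the subspace $V\subseteq\Lambda_v\otimes\R$. Since $\Lambda_v\subseteq N^1(Y)\subseteq\Lambda_v^*$, there are finitely many possibilities for the position of $N^1(Y)$. The same then holds for $N^1(X)$, which has a fixed finite index in $V\cap N^1(Y)$.

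If all these data agree for two vertices $v$ and $v'$, then the isometry $g$ which matches the tuples preserves $N^1(Y)$ and $N^1(X)$, and fixes each $b_i$. It maps $S(v)$ to $S(v')$ and fixes $K_X$, so $g(v)=v'$. In particular, $g$ preserves the positive cone, and $g\in\Gamma_b$.
\end{proof}

\section{Finitely many orbits}

We will show that each condition of Theorem \ref{thm:A} is equivalent to the following one:
\begin{equation}\label{eq:F}
\text{there are finitely many corners up to $\Gamma_X$-equivalence.}\tag{F}
\end{equation}

\begin{prop}\label{prop:domain}
If \eqref{eq:F} holds, then $\Gamma_X$ and $\Cr(X)$ both act on $\Nef^e(X)$ with a rational polyhedral fundamental domain.
\end{prop}

\begin{proof}
Let $b$ be a big class, and let $t>0$ be its minimum on $Q$, attained at a vertex $v$. Then $b+tK_X$ is non-negative on $\Nef(X)$ and vanishes at $v$. By Lemma \ref{lem:slice}(a) and Farkas' lemma, it is a non-negative combination of the elements of $S(v)$. Hence $b$ lies in the cone spanned by $S(v)$ and ${-}K_X$.

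Let $\Pi\subseteq\overline{\Eff}(X)$ be the rational polyhedral cone spanned by ${-}K_X$ and by the sets $S(v)$ for a finite system of representatives of the corners. We have shown that $\Gamma_X\cdot\Pi$ contains the interior of $\overline{\Eff}(X)$. We conclude by \eqref{eq:inCr}, Theorem \ref{thm:looijenga} and Lemma \ref{lem:easy}.
\end{proof}

The next result is what allows us to deal with arbitrary groups.

\begin{prop}\label{prop:rigidity}
Let $G\subseteq\GL(V)$ be a group preserving $\Nef(X)$. If the rays through the vertices of $Q$ lie in finitely many $G$-orbits, then \eqref{eq:F} holds.
\end{prop}

\begin{proof}
Suppose that the corners at the vertices $v_0,v_1,v_2,\dots$ are pairwise not $\Gamma_X$-equivalent. By Proposition \ref{prop:types} and by the hypothesis, after passing to a subsequence we find $g_n\in\Gamma$ carrying the corner at $v_n$ to the corner at $v_0$, and $h_n\in G$ with $h_n(\R_+v_n)=\R_+v_0$. For $n\geq1$ set
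$$\mathcal C_n\coloneqq g_n\big(\Nef(X)\big),\qquad Q_n\coloneqq g_n(Q)=\mathcal C_n\cap\mathcal H,\qquad k_n\coloneqq h_ng_n^{-1}.$$
Then $k_n$ maps $\mathcal C_n$ onto $\Nef(X)$ and fixes the ray $\R_+v_0$. The sets $Q_n$ are pairwise distinct, since $Q_n=Q_{n'}$ implies $g_{n'}^{-1}g_n\in\Gamma_X$. The vertices and corners of $Q_n$ are, by definition, the images of those of $Q$ under $g_n$.

Two distinct extremal rays of a cone are \emph{adjacent} if they span a face. If $v$ is a vertex of $Q_n$, then the rays of $\mathcal C_n$ adjacent to $\R_+v$ correspond to the edges of $Q_n$ at $v$: a bounded edge gives the ray through its other endpoint, and an unbounded edge $v+\R_+u$ gives $\R_+u$. A \emph{path of length $r$ in $\mathcal C_n$} is a sequence $R_0=\R_+v_0,R_1,\dots,R_r$ of extremal rays, with consecutive rays adjacent, such that $R_0,\dots,R_{r-1}$ meet $\mathcal H$.

\medskip

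\emph{Step 1.} We show that for fixed $r$ and varying $n$, only finitely many sequences of rays occur as paths of length $r$ in $\mathcal C_n$.

By induction on $r$, it suffices to fix a point $v$ and to show that only finitely many rays are adjacent to $\R_+v$ in those $\mathcal C_n$ for which $v$ is a vertex of $Q_n$. The stabiliser of $v$ in $\Gamma$ is finite, since it fixes $v-\varepsilon K_X$, and
$$(v-\varepsilon K_X)^2=v^2+2\varepsilon+\varepsilon^2K_X^2>0\quad\text{for small }\varepsilon>0.$$
By Proposition \ref{prop:types}, the corners of all the $Q_n$ lie in finitely many $\Gamma$-orbits. Hence only finitely many of them are based at $v$, and only finitely many edge directions $u$ occur at $v$.

Fix such a direction $u$, and note that $K_X\cdot u=0$. If the edge is bounded, then it ends at a vertex $v+su$, and $(v+su)^2$ belongs to the finite set of squares of vertices of $Q$. The polynomial $s\mapsto(v+su)^2$ is not constant. Indeed, otherwise $v\cdot u=u^2=0$, and the Hodge index theorem makes $u$ proportional to $v$, whereas $K_X\cdot v\neq0$. Thus there are finitely many possibilities for $s$.

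\medskip

\emph{Step 2.} We pass to a subsequence along which the paths and their images stabilise.

The image under $k_n$ of a path of length $r$ is a sequence of consecutively adjacent extremal rays of $\Nef(X)$ starting at $\R_+v_0$. These rays need not meet $\mathcal H$. However, $\Nef(X)$ is locally polyhedral along each of them except possibly the last, because $k_n$ is linear. A ray along which the cone is locally polyhedral has finitely many adjacent rays. Hence, for fixed $r$, there are finitely many possible images.

By Step 1 and a diagonal argument, we may therefore assume the following: for each $r$, the paths of length at most $r$ in $\mathcal C_n$, and the image of each of them under $k_n$, do not depend on $n\geq r$. Let $\Sigma_r$ be the set of rays on these paths, and set $\Sigma\coloneqq\bigcup_r\Sigma_r$. Note that $\Sigma_1$ spans $V$.

\medskip

\emph{Step 3.} We derive a contradiction.

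The endomorphisms of $V$ for which every ray in $\Sigma_r$ is spanned by an eigenvector form a vector space. These spaces decrease with $r$, so they are constant from some $r\geq1$ on. Fix this $r$, and let $n,n'\geq r$. The map $t\coloneqq k_{n'}^{-1}k_n$ sends $\mathcal C_n$ onto $\mathcal C_{n'}$ and fixes each ray in $\Sigma_r$. Thus every ray in $\Sigma$ is spanned by an eigenvector of $t$. All eigenvalues of $t$ are positive, since $\Sigma_r$ spans $V$. Consequently, $t$ fixes every ray in $\Sigma$.

Let $R\in\Sigma$ be a ray which meets $\mathcal H$. For large $n'$, it is an extremal ray of $\mathcal C_{n'}$, and all the rays adjacent to it lie in $\Sigma$. Applying $t^{-1}$, we find that for \emph{every} $n\geq r$ the ray $R$ is extremal in $\mathcal C_n$, with the same adjacent rays. By Lemma \ref{lem:slice}(c), these rays $R$ account for all the vertices of $Q_n$. Hence the sets $Q_n$ with $n\geq r$ have the same vertices and the same edges at each vertex. They coincide by Lemma \ref{lem:slice}(d), a contradiction.
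\end{proof}

\section{Nodal classes}

An isometry which matches two corners need not preserve the nef cone. The obstruction comes only from $(-2)$-curves.

\begin{lem}\label{lem:criterion}
Let $\Gamma'\subseteq\Gamma$ be a subgroup such that there are finitely many corners up to $\Gamma'$-equivalence. Assume that one of $\pm g(C)$ is pseudoeffective whenever $g\in\Gamma'$ and $C$ is a negative curve on $X$ such that $\widetilde C$ is a $(-2)$-curve disjoint from $N$. Then \eqref{eq:F} holds.
\end{lem}

\begin{proof}
One of $\pm g(C)$ is in fact pseudoeffective for every $g\in\Gamma'$ and every negative curve $C$. Indeed, by Lemma \ref{lem:curves}(a) there are two further cases. If $\widetilde C$ is a component of $N$, then $g(C)=C$. If $\widetilde C$ is a $(-1)$-curve, we apply Lemma \ref{lem:curves}(d) to $g(\widetilde C)$ and push forward.

Let $g\in\Gamma'$ carry a corner to a corner, and choose an ample class $H$ such that $g(H)$ is ample. For each negative curve $C$ we have $g(C)\cdot g(H)>0$, so $g(C)$ is pseudoeffective. The cone $\overline{\Eff}(X)$ is spanned by the negative curves and the closure of the positive cone, so $g$ maps it into itself. The same holds for $g^{-1}$. Hence $g\in\Gamma_X$.
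\end{proof}

\begin{lem}\label{lem:cover}
Assume that $P\equiv0$, and let $m$ be the least positive integer such that $mN$ is integral. Let $\gamma\subseteq Y$ be a $(-2)$-curve disjoint from $N$, and let $u\in\Pic(Y)$ be trivial on an analytic neighbourhood of $\Supp N$. If $\alpha\coloneqq\gamma+mu$ satisfies $\alpha^2=-2$, then one of $\pm\alpha$ is effective.
\end{lem}

\begin{proof}
\emph{Step 1.} We construct a cover with an effective anticanonical divisor.

Let $\omega$ be a nonzero rational $2$-form on $Y$. Since $Y$ is rational, we have $m\operatorname{div}(\omega)+mN=\operatorname{div}(\varphi)$ for a rational function $\varphi$. The extension $\C(Y)(\varphi^{1/m})$ has degree $m$ by the minimality of $m$, and the normalisation of $Y$ in it is \'etale over $Y\setminus\Supp N$. Let $Z$ be the minimal resolution of this normalisation, with the induced morphism $f\colon Z\to Y$. The divisor of the form $f^*\omega/\varphi^{1/m}$ is supported on $T\coloneqq f^{-1}(\Supp N)$. There is a class of positive square on $Y$ orthogonal to all components of $N$. Pulling it back, we see that $T$ is negative definite.

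Let $\tau\colon Z\to Z'$ be obtained by successively contracting $(-1)$-curves in $T$ and in its images, until none remain. Then $K_{Z'}\sim-A$ with $A$ supported on $\tau(T)$, and $K_{Z'}$ is non-negative on each curve in $\tau(T)$. By negative definiteness, $A\geq0$.

\medskip

\emph{Step 2.} We lift $\alpha$ to a class of square $-2$.

As $\gamma$ is simply connected, there is a $(-2)$-curve $\gamma_1\subseteq Z\setminus T$ mapping isomorphically onto $\gamma$. The line bundle $\gamma_1+f^*u$ is trivial near $T$, so it equals $\tau^*\mathcal L$ for a line bundle $\mathcal L$ on $Z'$ with $\mathcal L|_A\simeq\OO_A$. The equality $\alpha^2=-2$ gives $2\gamma\cdot u+mu^2=0$. Therefore
$$\mathcal L^2=-2+2\gamma\cdot u+mu^2=-2,\qquad K_{Z'}\cdot\mathcal L=0,\qquad f_*\tau^*\mathcal L=\alpha.$$

\medskip

\emph{Step 3.} It remains to show that $\mathcal L$ or $\mathcal L^{-1}$ has a nonzero section.

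If $A=0$, then $Z'$ has trivial canonical bundle and contains a rational curve. Thus it is a K3 surface, and we conclude by Riemann--Roch. Let $A\neq0$, so that $Z'$ is birationally ruled over a curve of genus $q=h^1(\OO_{Z'})$. Consider the exact sequence
$$H^1(\OO_{Z'})\to H^1(\OO_A)\to H^2(K_{Z'})\to0.$$
The first map is injective. Indeed, if $q>0$, then $A$ has degree $2$ on the fibres of the ruling, so one of its components dominates the base. Pullback from the base to the normalisation of that component is injective on $H^1(\OO)$. Hence $h^1(\OO_A)=q+1$.

Suppose that $h^0(\mathcal L)=h^0(\mathcal L^{-1})=0$. By Serre duality $h^2(\mathcal L)=h^2(\mathcal L(-A))=0$. Thus $h^1(\mathcal L)=-\chi(\mathcal L)=q$, and $H^1(\mathcal L)$ surjects onto $H^1(\mathcal L|_A)\simeq H^1(\OO_A)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:span}
Assume that $P\equiv0$. Let $\Gamma'\subseteq\Gamma$ be a subgroup which preserves $L_0$, such that there are finitely many corners up to $\Gamma'$-equivalence. Then \eqref{eq:F} holds.
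\end{prop}

\begin{proof}
Let $\Lambda_0\subseteq L_0$ be the group of classes of Cartier divisors on $X$ supported on $K_X$-trivial negative curves disjoint from $N_X$. The set $\pi(\Supp N)$ is the union of $\Supp N_X$ and finitely many points. Hence each element of $\Lambda_0$, viewed in $\Pic(Y)$, is trivial on a neighbourhood of $\Supp N$. As $X$ is $\Q$-factorial, there is an integer $e>0$ with $e\big(L_0\cap N^1(Y)\big)\subseteq\Lambda_0$.

Let $m$ be as in Lemma \ref{lem:cover}. After passing to a subgroup of finite index, we may assume that $\Gamma'$ acts trivially on $N^1(Y)/meN^1(Y)$. Let $g\in\Gamma'$, and let $C$ be as in Lemma \ref{lem:criterion}. Then $C\in L_0$ by Lemma \ref{lem:curves}, and since $g$ fixes the exceptional curves, we have
$$g(\widetilde C)-\widetilde C=g(C)-C\in L_0\cap meN^1(Y)\subseteq m\Lambda_0.$$
By Lemma \ref{lem:cover}, one of $\pm g(\widetilde C)$ is effective, hence so is one of $\pm g(C)$. Now Lemma \ref{lem:criterion} applies.
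\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

\begin{lem}\label{lem:finiteorbit}
Every class in $L^-$ has a finite orbit under $\Gamma_X$.
\end{lem}

\begin{proof}
The group $\Gamma_X$ permutes the rays spanned by $K_X$-trivial negative curves, so it preserves $L$. If $L$ is negative semidefinite, then there are finitely many such rays by Lemma \ref{lem:curves}(c). A subgroup of finite index fixes each of them, and since it consists of isometries, it acts trivially on $L$. Otherwise $L^\perp$ is a negative definite rational subspace, on which $\Gamma_X$ acts through a finite group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:easy} we may assume that $Y$ is rational and $\rho(X)\geq3$.

Proposition \ref{prop:domain} shows that \eqref{eq:F} implies (b), and (b) clearly implies (a). Assume (a). Then $G$ preserves $\Nef^e(X)$ and its closure $\Nef(X)$. Each vertex $v$ is rational, so it belongs to $\Nef^e(X)$, and $g(v)\in\Pi$ for some $g\in G$. The ray $\R_+g(v)$ is extremal in $\Nef(X)$, hence it is one of the finitely many extremal rays of $\Pi$. Proposition \ref{prop:rigidity} now gives \eqref{eq:F}. Thus (a), (b) and \eqref{eq:F} are equivalent.

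Assume \eqref{eq:F}. By Lemma \ref{lem:slice}(e), there are classes $C_1,\dots,C_s$ such that every negative curve has class $g(C_j)$ for some $g\in\Gamma_X$ and some $j$. For $x\in L^-$, the numbers $x\cdot g(C_j)=g^{-1}(x)\cdot C_j$ form a finite set by Lemma \ref{lem:finiteorbit}. This proves (c).

Finally, assume (c). The subspace $L^-$ is rational, so $\Gamma_b$ fixes it pointwise. By Proposition \ref{prop:types}, there are finitely many corners up to $\Gamma_b$-equivalence. If $L$ is negative semidefinite, then $\Gamma_b$ fixes every $K_X$-trivial negative curve, and \eqref{eq:F} follows from Lemma \ref{lem:criterion}. Otherwise $L$ contains a class of positive square, so $P\equiv0$ by Lemma \ref{lem:curves}(b) and the Hodge index theorem. The group $\Gamma_b$ fixes $L^\perp$ and the components of $N_X$, hence it preserves $L$ and $L_0$. Then \eqref{eq:F} follows from Proposition \ref{prop:span}.
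\end{proof}

\section{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1.} Assume that $P\equiv0$ and that $(X,B+M)$ is a klt Calabi--Yau generalised pair; here $K_X\equiv0$ is allowed. We show that (i) holds and (ii) does not.

Since $M$ is nef, we have $B\geq N_X$. As $(B-N_X)+M\equiv0$, we get $M\equiv0$. Thus $(X,B)$ is a klt Calabi--Yau pair, and by \cite[Theorem 4.1]{Tot10} there is a rational polyhedral cone whose translates under $\Aut(X,B)$ have union $\Nef^e(X)$. Automorphisms act as Cremona isometries, so (i) follows from Theorem \ref{thm:looijenga}.

Write $K_Y+B_Y=\pi^*(K_X+B)$. The coefficients of $B_Y$ lie in $[0,1)$. Given a birational morphism $\sigma\colon Y\to X_0$ to a Sakai surface, $\sigma_*B_Y$ would equal the nonzero integral divisor $D\in|{-}K_{X_0}|$ by \S\ref{subsec:sakai}. This is impossible.

\medskip

\emph{Step 2.} Assume that $P\not\equiv0$ and that (ii) fails. We verify condition (c) of Theorem \ref{thm:A}, which yields (i).

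By Lemma \ref{lem:easy} we may assume that $Y$ is rational and $\rho(X)\geq3$. If $P^2>0$, then $X$ has finitely many negative curves $C$, by the Hodge index theorem and since $P\cdot\widetilde C$ and $\widetilde C^2$ are bounded. So let $P^2=0$. Then $K_Y\cdot P=0$, and $L^-=L$ by Lemma \ref{lem:curves}(b).

The following construction goes back to \cite{Sak84}. Contract $(-1)$-curves orthogonal to $P$ for as long as possible. We obtain $\sigma\colon Y\to X_0$ with $P=\sigma^*P_0$, where $P_0$ is nef and $P_0^2=K_{X_0}\cdot P_0=0$. The class $P_0$ is positive on all $(-1)$-curves, and by the Hodge index theorem also on all other $K_{X_0}$-negative extremal rays. These rays are spanned by curves of anticanonical degree at most $3$, and $P_0$ is rational. Hence $K_{X_0}+tP_0$ is nef for large $t$. Being orthogonal to $P_0$, it is proportional to $P_0$. Thus $P_0\equiv-aK_{X_0}$ for a rational number $a>0$.

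By Riemann--Roch there is a divisor $D\in|{-}K_{X_0}|$. It is nef of square zero, so it has degree zero on its components. Hence either $X_0$ is a Sakai surface, or $\kappa(X_0,D)=1$ and a multiple of $D$ defines a fibration, see \cite[Lemma 2.9]{LSX26a}. Set $\delta\coloneqq\sigma^*D$ and $E_\sigma\coloneqq K_Y-\sigma^*K_{X_0}$. The divisor $E_\sigma$ is effective, its support is the exceptional locus of $\sigma$, and
\begin{equation}\label{eq:delta}
\delta\equiv a\delta+N+E_\sigma.
\end{equation}

Let $C$ be a $K_X$-trivial negative curve, so that $\delta\cdot\widetilde C=0$. We claim that $\widetilde C$ is a component of an effective $\Q$-divisor numerically equivalent to $\delta$. If $\widetilde C$ is $\sigma$-exceptional, this follows from \eqref{eq:delta}. Otherwise $\sigma(\widetilde C)$ is a curve orthogonal to $D$. In the fibred case it lies in a fibre. In the Sakai case it is a component of $D$, by \S\ref{subsec:sakai} and because (ii) fails. This proves the claim.

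The class $\delta\equiv P/a$ is bounded, so by the claim $\widetilde C$ is bounded. The class $C$ differs from $\widetilde C$ by a combination of $\pi$-exceptional curves, so it is bounded too. This gives (c).

\medskip

\emph{Step 3.} Assume that $P\not\equiv0$ and that (ii) holds. We show that condition (a) of Theorem \ref{thm:A} fails, which completes the proof.

Let $\sigma\colon Y\to X_0$ be the morphism in (ii), and define $D$, $\delta$ and $E_\sigma$ as above. From $\delta\cdot K_Y=0$ we get $\delta\cdot P=0$. Hence $P\equiv a\delta$ with $a>0$ rational, and \eqref{eq:delta} holds. As $\kappa(Y,\delta)=0$, it is an equality of divisors. Therefore $\sigma$ is an isomorphism over $X_0\setminus\Supp D$, and we may regard the internal $(-2)$-curves as curves on $Y$. Every $\pi$-exceptional curve is orthogonal to $P$, so it is a component of $\delta$ or an internal $(-2)$-curve.

Let $\gamma$ be an internal $(-2)$-curve not contracted by $\pi$, and set $C\coloneqq\pi(\gamma)$. Then $\pi^*C$ is supported on internal $(-2)$-curves. Hence $K_X\cdot C=P\cdot C=0$, and $C^2<0$ by \S\ref{subsec:sakai}. In particular, $C\in L=L^-$. Moreover, $\rho(X)\geq3$, since $P^\perp$ contains the independent classes $P$ and $C$.

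Suppose that condition (a) of Theorem \ref{thm:A} holds, so that \eqref{eq:F} holds. By Lemma \ref{lem:finiteorbit}, there is an integer $c>0$ with $C\cdot v\leq c$ for all vertices $v$. A nef class orthogonal to $K_X$ is orthogonal to $P$, so the recession cone of $Q$ is $\R_+P$. A closed convex set without lines is the sum of its recession cone and the convex hull of its extreme points \cite[Theorem 18.5]{Roc70}. Thus $C\cdot x\leq c$ for all $x\in Q$, which means that $-cK_X-C$ is pseudoeffective. Then so is
$$c\delta-\gamma\equiv\pi^*(-cK_X-C)+c\,\Theta+cE_\sigma+(\pi^*C-\gamma).$$
This class is orthogonal to $\delta$, so the positive part of its Zariski decomposition is numerically equivalent to $c'\delta$ with $c'\in\Q$. Hence $(c-c')\delta$ is numerically equivalent to an effective $\Q$-divisor containing $\gamma$. This contradicts $\kappa(Y,\delta)=0$, since $\gamma$ is not a component of $\delta$.
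\end{proof}

\begin{rem}
Let $X_0$ be a non-generic Sakai surface. Contracting all its internal $(-2)$-curves gives a surface which satisfies (i), while contracting any proper subset of them gives a surface which satisfies (ii).

Case (ii) also contains smooth klt Calabi--Yau generalised pairs of every Picard number at least $10$. Let $X_0$ be the blowup of $\pr^2$ at nine smooth points of an irreducible nodal cubic, three of them collinear and otherwise very general. Let $Y\to X_0$ be any sequence of blowups of nodes of the reduced total transforms of $D$, and let $D_Y\in|{-}K_Y|$ be the last of these transforms. For small $\varepsilon>0$, we may take $B=D_Y-\varepsilon\delta$ and $M=\varepsilon\delta$.
\end{rem}

\section{The admissible group}

In this section $X=Y$ is a smooth rational surface with $P\equiv0$. Then $K_X^2=N^2<0$, so $\rho(X)\geq11$. The space $L_0$ is spanned by the internal $(-2)$-curves, and $\Adm(X)$ is the stabiliser of $\mathcal M_X$ in $\Gamma$.

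\begin{lem}\label{lem:adm}
If $g\in\Gamma$ sends a nef class $x$ with $K_X\cdot x<0$ to a nef class, then $g\in\Adm(X)$. Consequently, $\Adm(X)$ contains $\Gamma_X$ and $W^{\nod}$, and there are finitely many corners up to $\Adm(X)$-equivalence.
\end{lem}

\begin{proof}
By Lemma \ref{lem:curves}(d), a class $E$ with $E^2=K_X\cdot E=-1$ lies in $\mathcal M_X$ if and only if $E\cdot x\geq0$. The same description holds with $g(x)$ in place of $x$, which proves the first statement. If $H$ is ample, then the reflection in an internal $(-2)$-curve $\gamma$ fixes the $K_X$-negative nef class $H+\frac12(H\cdot\gamma)\gamma$. Thus $W^{\nod}\subseteq\Adm(X)$. The remaining assertions follow from the first statement and Proposition \ref{prop:types}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1.} We show that (a) implies (b).

The group $\Gamma_X$ permutes the internal $(-2)$-curves, so it normalises $W^{\nod}$. It suffices to show that $W^{\nod}\Gamma_X$ has finite index in $\Adm(X)$. By the proof of Theorem \ref{thm:A} and Proposition \ref{prop:domain}, there is a rational polyhedral cone $\Pi$ with $\Gamma_X\cdot\Pi=\Nef^+(X)$.

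Fix an integral ample class $H$, and let $g\in\Adm(X)$. Choose $y$ in the $W^{\nod}$-orbit of $g(H)$ such that the positive integer $y\cdot H$ is minimal. Then $y$ is non-negative on all internal $(-2)$-curves. As $y$ lies in the $\Adm(X)$-orbit of $H$, it belongs to the positive cone and is positive on $\mathcal M_X$ and on the components of $N$. Hence $y$ is nef by Lemma \ref{lem:curves}(a), and some element of $W^{\nod}\Gamma_X$ moves $g(H)$ into $\Pi$.

The cone $\Pi$ contains finitely many integral classes $x$ with $x^2=H^2$. Indeed, write $x=\sum n_iu_i$, where the $u_i$ are finitely many fixed nonzero generators of the monoid $\Pi\cap N^1(X)$. Each $x\cdot u_i$ is a positive integer, so $\sum n_i\leq x^2$. Since $H$ has finite stabiliser, the index is finite.

\medskip

\emph{Step 2.} We show that (b) implies (c).

Let $\Gamma'\subseteq\Adm(X)$ be a subgroup of finite index which normalises $W^{\nod}$. It preserves the fixed space $L_0^\perp$ of $W^{\nod}$, hence also $L_0$. If $L_0$ is negative definite, then all its elements have finite orbits. If $L_0$ meets the positive cone, then it contains the limit set. In the remaining case, the radical of $L_0$ is spanned by a primitive isotropic class $f$ fixed by $\Gamma'$. The limit set is isotropic and orthogonal to $f$, so it is contained in $\R f\subseteq L_0$.

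\medskip

\emph{Step 3.} We show that (c) implies (a).

By Lemma \ref{lem:adm} and Proposition \ref{prop:span}, it suffices to find a subgroup of finite index of $\Adm(X)$ which preserves $L_0$. If all internal $(-2)$-curves have finite orbits, we take the subgroup which fixes a basis of $L_0$ chosen among them.

Otherwise $\Adm(X)$ is infinite, and $L_0$ contains its nonempty limit set. The smallest rational subspace $U$ containing the limit set is invariant under $\Adm(X)$, and $U\subseteq L_0$. If $U$ meets the positive cone, then $\Adm(X)$ acts on $V/U\simeq U^\perp$ through a finite group, and we take the kernel of this action. If not, then the radical of $U$ is spanned by a primitive isotropic class $f$ fixed by $\Adm(X)$. In particular $W^{\nod}$ fixes $f$, so $\R f\subseteq L_0\subseteq f^\perp$. The group $\Adm(X)$ acts on the negative definite space $f^\perp/\R f$ through a finite group, and again we take the kernel.
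\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Here $N\in|{-}K_X|$ is the strict transform of the cubic, and every $(-2)$-curve is internal. Let $e_0$ be the pullback of a line, and let $e_1,\dots,e_n$ be the exceptional classes. Let $W$ be the Weyl group generated by the reflections in $e_0-e_1-e_2-e_3$ and in $e_i-e_{i+1}$ for $1\leq i<n$. Each generator fixes one of the $K_X$-negative nef classes $e_0$ and $e_0-e_1$, so $W\subseteq\Adm(X)$ by Lemma \ref{lem:adm}.

The group $W$ is infinite. It acts faithfully and irreducibly on $K_X^\perp$, because this space is nondegenerate and the Dynkin diagram is connected. The classes in $K_X^\perp$ with finite $\Adm(X)$-orbit form a proper invariant subspace, which is therefore zero. The limit set of $\Adm(X)$ spans a nonzero invariant subspace of $K_X^\perp$, which is therefore $K_X^\perp$. The corollary now follows from Theorem \ref{thm:C}.
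\end{proof}

\end{document}
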